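\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Factorizable Hopf algebras and quadratic Rota-Baxter Hopf algebras]
{Factorizable Hopf algebras, quadratic Rota-Baxter Hopf algebras and their classical limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lang and Sheng identified factorizable Lie bialgebras with quadratic Rota-Baxter Lie algebras. We lift this theorem to Hopf algebras. First we define Rota-Baxter operators on Hopf algebras that need not be cocommutative. Then we prove that factorizable $R$-matrices on a finite-dimensional Hopf algebra over any field correspond bijectively to quadratic Rota-Baxter structures. When the $R$-matrix is expressed as a pairing, the correspondence holds in arbitrary dimension. It also holds for quantized enveloping algebras, where its classical limit is the correspondence of Lang and Sheng, and every quadratic Rota-Baxter Lie algebra of weight $1$ occurs as such a limit. Finally we obtain a notion of Rota-Baxter Poisson Lie group.
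\end{abstract}

\keywords{factorizable Hopf algebra, Rota-Baxter operator, coideal subalgebra, quantization}
\subjclass[2020]{16T05, 17B37, 17B38, 17B62}

\maketitle
\tableofcontents

\section{Introduction}

Reshetikhin and Semenov-Tian-Shansky \cite{RS} introduced factorizability at two levels. A finite-dimensional quasitriangular Hopf algebra $(H,R)$ is factorizable if $R_{21}R$ identifies $H^*$ with $H$. A finite-dimensional quasitriangular Lie bialgebra $(\g,r)$ is factorizable if $r+r_{21}$ defines an isomorphism $I:\g^*\to\g$. The second notion is the classical limit of the first, and Drinfeld doubles are the basic examples of both.

The classical notion has an operator form, which goes back to \cite{STS}. A Rota-Baxter operator of weight $1$ on a Lie algebra $\g$ is a linear map $B$ with
\[
[Bx,By]=B\big([Bx,y]+[x,By]+[x,y]\big).
\]
Other nonzero weights reduce to this one by rescaling. Lang and Sheng \cite[Section 2]{LS} proved that factorizable $r$-matrices correspond bijectively to quadratic Rota-Baxter structures. These are pairs $(B,\beta)$, where $\beta$ is a nondegenerate symmetric invariant form and $\beta(Bx,y)=\beta(x,\widetilde By)$ for $\widetilde B=-\id-B$. The correspondence is
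\begin{equation}\label{LS}
B=r_-\circ I^{-1},\qquad \beta(x,y)=I^{-1}(x)(y),\qquad\text{where } r_-(\xi)=-(\id\ot\xi)r.
\end{equation}

This theorem has since been extended to weights in the centroid \cite{G2} and to other classes of algebras, such as Jordan algebras and Lie conformal algebras \cite{LHL,XBH}. Its integration to Lie groups is studied in \cite{LS,JSZ}. All these results stay at the classical level. On the Hopf algebra side, Goncharov \cite{G1} defined Rota-Baxter operators in the cocommutative case, following the definition for groups in \cite{GLS}. Without cocommutativity there are relative Rota-Baxter operators \cite{BN,Sc,Li}, which are coalgebra maps from an auxiliary object to $H$. The result closest to ours is due to Li \cite[Corollary 4.6]{Li}. It describes quasitriangular structures on a finite-dimensional $H$ as relative operators defined on $H^{*\mathrm{cop}}$, in analogy with \cite{BGN}.

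A quantum version of \eqref{LS} requires an operator on $H$ itself, and this operator cannot be a coalgebra map. Indeed, the standard $r$-matrix of $\mathfrak{sl}_2$ gives $Be=-e$, $Bh=-h/2$ and $Bf=0$. The cobracket $\delta(e)$ is a nonzero multiple of $e\wedge h$, so $(B\ot B)\delta\ne\pm\delta B$. We therefore replace the condition of being a coalgebra map by a second identity of Rota-Baxter type. The resulting operators are exactly those whose graph is a coideal subalgebra of $H\ot H^{\mathrm{op}}$.

Our main result is a bijection between factorizable structures and quadratic Rota-Baxter structures on any Hopf algebra with bijective antipode over any field. In finite dimension, factorizable structures are the factorizable $R$-matrices of \cite{RS}. In infinite dimension we define them through the pairing whose canonical element would be $R$. This covers $U_q(\g)$, with a suitably enlarged torus, and its Rosso form. We also prove the bijection for quantized enveloping algebras, where it reduces to \eqref{LS} at first order in $\hbar$. The same graph construction gives a way to combine a Rota-Baxter operator with a Poisson Lie structure, a problem raised in the introduction of \cite{LS}.

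Here is the plan. Section \ref{s2} introduces Rota-Baxter operators on Hopf algebras and describes their graphs (Theorem \ref{graph}). Section \ref{s3} proves the correspondence (Theorems \ref{forward} and \ref{converse}, Corollary \ref{finite}). Section \ref{s4} treats quantized enveloping algebras and the classical limit (Theorems \ref{que} and \ref{limit}). Section \ref{s5} concerns Poisson Lie groups.

\section{Rota-Baxter operators on Hopf algebras}\label{s2}

In this section we define Rota-Baxter operators without assuming cocommutativity, characterize their graphs, and deduce a factorization property.

Throughout, $H$ is a Hopf algebra with bijective antipode $S$ over a field $\mathbb F$. We write $\Delta x=x_1\ot x_2$ and omit summation signs, also for other tensors. We put $\Ad_hy=h_1yS(h_2)$ and $y\triangleleft h=S(h_1)yh_2$. A Hopf subalgebra is a sub-bialgebra $A$ with $S(A)=A$.

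\begin{defi}\label{defRB}
A {\bf Rota-Baxter operator} on $H$ is a linear map $B:H\to H$ such that $B(1)=1$, $\eps B=\eps$ and, for all $x,y\in H$,
\begin{align}
B(x)B(y)&=B\big(x_2\,\Ad_{B(x_1)}y\big),\label{RB1}\\
\Delta B(x)&=B(x_1)_2\ot B\big(x_2\,B(x_1)_1\,S(B(x_1)_3)\big).\label{RB2}
\end{align}
We use the notation
\[
x\star y=x_2\,\Ad_{B(x_1)}y,\qquad B_+(x)=x_2B(x_1),\qquad B_-=SB,\qquad \widetilde B=B_+S.
\]
\end{defi}

\begin{rmk}\label{cocomm}
If $H$ is cocommutative, then $h_2\ot h_1S(h_3)=h\ot1$. So \eqref{RB2} says that $B$ is a coalgebra map, and we recover the definition in \cite{G1}.
\end{rmk}

Let $H^e=H\ot H^{\mathrm{op}}$, with the tensor product coalgebra structure. It acts on $H$ by $(a\ot c)\cdot y=ayc$. We have three coalgebra maps $H^e\to H$:
\[
m(a\ot c)=ac,\qquad p_+(a\ot c)=\eps(c)a,\qquad p_-(a\ot c)=\eps(a)c.
\]
Both $p_+$ and $S^{-1}p_-$ are algebra maps. The map
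\[
\Gamma:H^e\to H\ot H,\qquad \Gamma(k)=S^{-1}p_-(k_1)\ot m(k_2),
\]
sends $a\ot c$ to $S^{-1}(c_1)\ot ac_2$, and has the inverse $h\ot y\mapsto yh_1\ot S(h_2)$. For a linear map $B$ with $\eps B=\eps$, define
\[
\kappa(x)=\Gamma^{-1}\big(B(x_1)\ot x_2\big)=x_2B(x_1)_1\ot S(B(x_1)_2).
\]
We call $K=\kappa(H)$ the {\bf graph} of $B$. Directly from the definitions,
\begin{equation}\label{kappa}
m\kappa=\id,\qquad p_\pm\kappa=B_\pm,\qquad x\star y=\kappa(x)\cdot y.
\end{equation}
The next theorem combines the description of classical $r$-matrices by subalgebras of $\g\oplus\g$ \cite{STS} with the principle that coideal subalgebras quantize coisotropic subgroups \cite{CG}.

\begin{thm}\label{graph}
Taking the graph is a bijection from the Rota-Baxter operators on $H$ to the subalgebras $K\subset H^e$ such that $\Delta K\subset K\ot H^e$ and $m:K\to H$ is bijective.
\end{thm}

\begin{proof}
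Let $B$ be linear with $\eps B=\eps$, and put $\phi=S^{-1}p_--Bm$. Then $\phi\kappa=0$ and
\[
\Gamma\big(k-\kappa m(k)\big)=\phi(k_1)\ot m(k_2),\qquad k\in H^e.
\]
Applying this identity to the first leg of $\Delta k$, we obtain
\begin{equation}\label{test}
\phi(k_1)\ot k_2=0\quad\Longleftrightarrow\quad\Delta k\in K\ot H^e.
\end{equation}
These conditions imply $k\in K$.

For $h=B(x_1)$ we have $\Delta\kappa(x)=(x_2h_1\ot Sh_4)\ot(x_3h_2\ot Sh_3)$. Hence
\[
(\phi\ot\Gamma)\Delta\kappa(x)=h_2\ot h_1\ot x_2-B\big(x_2h_1S(h_3)\big)\ot h_2\ot x_3.
\]
This vanishes if \eqref{RB2} holds. Conversely, its vanishing gives \eqref{RB2} on applying $\eps$ to the last leg. By \eqref{test}, identity \eqref{RB2} is therefore equivalent to $\Delta K\subset K\ot H^e$.

Assume \eqref{RB2}. Since $\phi(\kappa(x)\kappa(y))=B(x)B(y)-B(x\star y)$, identity \eqref{RB1} says that $\phi(KK)=0$. This is necessary for $KK\subset K$. It is also sufficient by \eqref{test}, because $\Delta(KK)\subset KK\ot H^e$. Moreover, $1\in K$ if and only if $B(1)=1$.

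Finally, let $K'$ be a subalgebra as in the statement. By \eqref{kappa}, the only map that can have graph $K'$ is $B=S^{-1}p_-(m|_{K'})^{-1}$. For this map $\phi(K')=0$, so $K'\subset K$ by \eqref{test}. Equality holds because $m$ is bijective on both spaces.
\end{proof}

In particular $(H,\star)$ is an associative algebra with unit $1$, isomorphic to $K$ through $\kappa$. The map $B_+:(H,\star)\to H$ is a homomorphism and $B_-$ is an anti-homomorphism.

\begin{pro}\label{fact}
Let $B$ be a Rota-Baxter operator such that $H_\pm=B_\pm(H)$ are Hopf subalgebras, and let $E=H_+\cap H_-$. Then:
\begin{itemize}
\item[\rm(i)] $K\subset H_+\ot H_-$;
\item[\rm(ii)] the multiplication maps $H_+\ot_EH_-\to H$ and $H_-\ot_EH_+\to H$ are bijective;
\item[\rm(iii)] $H$ is spanned by $H_-\star H_+$.
\end{itemize}
\end{pro}

\begin{proof}
(i) For $k=a\ot c\in K$ we have $p_+(k_1)\ot p_-(k_2)=a\ot c$ and $p_-(k_1)\ot p_+(k_2)=c\ot a$. The claim follows from $\Delta k\in K\ot H^e$ and $p_\pm(K)=H_\pm$.

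Put $K_-=\kappa(H_-)$. Since $B(H)=H_-$, the formula for $\kappa$ gives $K_-=K\cap(H_-\ot H_-)$. By (i), $K_-\subset E\ot H_-$, and hence $\Delta K_-\subset K_-\ot(E\ot H_-)$.

(ii) The algebra $K$ acts on $H_+\ot_EH_-$ by outer multiplication, and the image $N$ of $K$ in this space is a submodule. For $u\in H_-$, the class of $\kappa(u)$ is $1\ot u$, so $1\ot H_-\subset N$. If $k=a\ot c\in K$, then $(a\ot c_1)\ot c_2\in K\ot H_-$. Thus $N$ contains
\[
(a\ot c_1)\cdot\big(1\ot uS^{-1}(c_2)\big)=p_+(k)\ot u.
\]
So $K\to H_+\ot_EH_-$ is onto. Its composite with multiplication is the bijection $m|_K$, which proves the first claim. The second follows by applying $S$.

(iii) Let $u\in H_-$, $v\in H_+$ and $\kappa(u)=a\ot c$. Then $(a_1\ot c)\ot a_2\ot a_3\in K_-\ot E\ot E$ and
\[
(a_1\ot c)\cdot\big(S(a_2)va_3\big)=vu.
\]
Hence the span of $H_-\star H_+=K_-\cdot H_+$ contains $H_+H_-=H$.
\end{proof}

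\section{Factorizable Hopf algebras and quadratic Rota-Baxter Hopf algebras}\label{s3}

In this section we prove the correspondence over an arbitrary field and in arbitrary dimension.

\subsection{Preliminaries on factorizable Hopf algebras}

An $R$-matrix \cite{D} is an element $R=R^1\ot R^2\in H\ot H$ such that
\begin{gather}
(\Delta\ot\id)R=R_{13}R_{23},\quad(\id\ot\Delta)R=R_{13}R_{12},\quad(\eps\ot\id)R=(\id\ot\eps)R=1,\label{hex}\\
R\Delta(h)=\Delta^{\mathrm{op}}(h)R,\qquad h\in H.\label{qc}
\end{gather}
Equations \eqref{hex} alone imply $R^{-1}=(S\ot\id)R$ and $(S\ot S)R=R$. If $\dim H<\infty$, then $R$ is {\bf factorizable} when the map $I:H^*\to H$, $I(g)=(\id\ot g)(R_{21}R)$, is bijective.

In infinite dimension $R$ is usually an infinite sum, so we work with the corresponding pairing. A {\bf skew pairing} of Hopf subalgebras $H_-,H_+\subset H$ is a bilinear map $\sigma:H_-\times H_+\to\mathbb F$ with $\sigma(u,1)=\eps(u)$, $\sigma(1,v)=\eps(v)$ and
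\[
\sigma(u,vv')=\sigma(u_1,v)\sigma(u_2,v'),\qquad\sigma(uu',v)=\sigma(u,v_2)\sigma(u',v_1).
\]
Its convolution inverse is $\sigma(u,Sv)=\sigma(S^{-1}u,v)$. We pair $H_+\ot H_-\subset H^e$ with $H_-\ot H_+$ by
\[
\langle a\ot c,u\ot v\rangle=\sigma(u,a)\sigma(c,v).
\]
The rules for $\sigma$ give
\begin{align}
\langle kk',u\ot v\rangle&=\langle k,u_1\ot v_1\rangle\langle k',u_2\ot v_2\rangle,\label{P1}\\
\langle k,u'u\ot vv'\rangle&=\langle k_1,u\ot v\rangle\langle k_2,u'\ot v'\rangle,\label{P2}\\
\langle a\ot c,S^{-1}c'\ot S^{-1}a'\rangle&=\langle a'\ot c',Sc\ot Sa\rangle.\label{P3}
\end{align}
Let $J$ be the kernel of $m:H_-\ot H_+\to H$, and let $K_\sigma\subset H_+\ot H_-$ be its orthogonal. Each $k\in K_\sigma$ defines a functional $g_k$ on $H_-H_+$ by $g_k(uv)=\langle k,u\ot v\rangle$.

\begin{defi}
A {\bf factorizable structure} on $H$ is a nondegenerate skew pairing $\sigma$ of two Hopf subalgebras $H_-,H_+$ such that
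\begin{itemize}
\item[(F1)] $\sigma(u_1,v_1)\,v_2u_2=u_1v_1\,\sigma(u_2,v_2)$ for all $u\in H_-$, $v\in H_+$;
\item[(F2)] $m(K_\sigma)=H$ and $p_\pm(K_\sigma)=H_\pm$.
\end{itemize}
\end{defi}

Condition (F1) is the commutation relation of the Drinfeld double. In finite dimension the definition agrees with the usual one; this is a variant of Radford's description of minimal quasitriangular Hopf algebras \cite{Ra}.

\begin{pro}\label{dict}
If $\dim H<\infty$, taking the canonical element $R\in H_-\ot H_+$ of $\sigma$ is a bijection from factorizable structures to factorizable $R$-matrices.
\end{pro}

\begin{proof}
Any $R\in H\ot H$ is the canonical element of a unique nondegenerate pairing $\sigma$ between the spaces $H_-=(\id\ot H^*)R$ and $H_+=(H^*\ot\id)R$. Equations \eqref{hex} say that these spaces are sub-bialgebras and that $\sigma$ is a skew pairing. In finite dimension, sub-bialgebras are Hopf subalgebras.

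Assume \eqref{hex}. For $g\in H^*$, the element $\iota(g)=(\id\ot\id\ot g)(R_{31}R_{23})$ satisfies $\langle\iota(g),u\ot v\rangle=g(uv)$. Thus $\iota(H^*)=K_\sigma$ and $p_\pm(K_\sigma)=H_\pm$. Since $m\iota=I$, condition (F2) is equivalent to the bijectivity of $I$. It implies $H=H_+H_-$.

For $h=u\in H_-$, applying $\sigma(\cdot,v)$ to the first leg of \eqref{qc} gives (F1). For $h=v\in H_+$, so does applying $\sigma(u,\cdot)$ to the second leg. As $\sigma$ is nondegenerate and $H=H_+H_-$, (F1) is equivalent to \eqref{qc}.
\end{proof}

\subsection{The correspondence}

\begin{defi}\label{defQ}
A {\bf quadratic Rota-Baxter Hopf algebra} is a triple $(H,B,\beta)$, where $B$ is a Rota-Baxter operator and $\beta$ is a nondegenerate bilinear form on $H$, such that
\begin{itemize}
\item[(Q1)] $\beta(x\triangleleft h,y)=\beta(x,\Ad_hy)$;
\item[(Q2)] $\beta(x,y)=\beta(Sy,Sx)$;
\item[(Q3)] $\beta(x\star y,z)=\beta(x,z_1)\beta(y,z_2)$ and $\beta(1,z)=\eps(z)$;
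\item[(Q4)] $\beta(Bx,y)=\beta(x,\widetilde By)$.
\end{itemize}
If $\dim H=\infty$, we also require $B_+(H)$ and $B_-(H)$ to be Hopf subalgebras.
\end{defi}

Conditions (Q1), (Q2) and (Q4) are the counterparts of invariance, symmetry and compatibility in \cite{LS}. There the cobracket is constructed as the dual of the descendent bracket. Here the coproduct is already needed to state \eqref{RB1}, so this duality becomes the axiom (Q3). Given (Q2), condition (Q4) is equivalent to
\begin{equation}\label{adj}
\beta(y,B_-x)=\beta(x,B_+y).
\end{equation}

\begin{rmk}\label{auto}
If $\dim H<\infty$, then $B_\pm(H)$ are automatically Hopf subalgebras. Indeed, $x\mapsto\beta(x,\cdot)$ is an algebra isomorphism $(H,\star)\to H^*$. By \eqref{adj}, it identifies the ideal $\ker B_\mp$ with the annihilator of $B_\pm(H)$. So the subalgebras $B_\pm(H)$ are also subcoalgebras.
\end{rmk}

\begin{thm}\label{forward}
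Let $\sigma$ be a factorizable structure on $H$. Then $K_\sigma$ is the graph of a Rota-Baxter operator $B$, and $(H,B,\beta_\sigma)$ is a quadratic Rota-Baxter Hopf algebra, where
\[
\beta_\sigma(x,uv)=\langle\kappa(x),u\ot v\rangle,\qquad u\in H_-,\ v\in H_+.
\]
\end{thm}

\begin{proof}
\emph{Step 1: consequences of} (F2) \emph{alone.} We have $H=H_+H_-$, and applying $S$ gives $H=H_-H_+$. By \eqref{P3},
\begin{equation}\label{sym}
g_k\big(S^{-1}m(k')\big)=g_{k'}\big(Sm(k)\big),\qquad k,k'\in K_\sigma.
\end{equation}
If $m(k)=0$, this forces $g_k=0$, so $k=0$. Hence $m:K_\sigma\to H$ is bijective.

By \eqref{P1}, $K_\sigma$ is a subalgebra of $H^e$, with $g_{kk'}=g_kg_{k'}$ and $g_1=\eps$. The space $J$ is stable under $u\ot v\mapsto u'u\ot vv'$. So \eqref{P2} gives $\langle k_1,w\rangle k_2=0$ for $k\in K_\sigma$ and $w\in J$, that is, $\Delta K_\sigma\subset K_\sigma\ot H^e$. Theorem \ref{graph} now provides $B$, and $B_\pm(H)=H_\pm$.

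Since $\beta_\sigma(x,\cdot)=g_{\kappa(x)}$, condition (Q3) holds, and \eqref{sym} is (Q2). The form is nondegenerate in its first argument because $\sigma$ is nondegenerate, and in its second by (Q2). Finally,
\begin{equation}\label{restr}
\beta_\sigma(x,u)=\sigma(u,B_+x),\qquad\beta_\sigma(x,v)=\sigma(B_-x,v),\qquad u\in H_-,\ v\in H_+.
\end{equation}
This gives \eqref{adj}, and so (Q4).

\emph{Step 2: invariance.} We follow the usual computation for the Rosso form of a double \cite{Ro,J}. By (F1),
\[
uv=\sigma(u_1,v_1)\,v_2u_2\,\sigma(u_3,Sv_3),\qquad vu=\sigma(u_1,Sv_1)\,u_2v_2\,\sigma(u_3,v_3).
\]
Define operators $T_h$ on $H_+\ot H_-$ and $T'_h$ on $H_-\ot H_+$ as follows. For $h\in H_+$,
\begin{align*}
T_h(a\ot c)&=\sigma(c_1,h_2)\sigma(c_3,Sh_4)\;S(h_1)ah_3\ot c_2,\\
T'_h(u\ot v)&=\sigma(u_1,Sh_1)\sigma(u_3,h_3)\;u_2\ot h_2vS(h_4).
\end{align*}
For $h\in H_-$, use instead
\begin{align*}
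T_h(a\ot c)&=\sigma(Sh_3,a_1)\sigma(h_1,a_3)\;a_2\ot S(h_2)ch_4,\\
T'_h(u\ot v)&=\sigma(h_4,v_1)\sigma(Sh_2,v_3)\;h_1uS(h_3)\ot v_2.
\end{align*}
In both cases the commutation rules give $mT_h(k)=m(k)\triangleleft h$ and $mT'_h=\Ad_h\,m$. Moreover, $\langle T_h(a\ot c),u\ot v\rangle=\langle a\ot c,T'_h(u\ot v)\rangle$. The common value in the two cases is, respectively,
\[
\sigma\big(u,S(h_1)ah_3\big)\,\sigma\big(c,h_2vS(h_4)\big)\quad\text{and}\quad
\sigma\big(h_1uS(h_3),a\big)\,\sigma\big(S(h_2)ch_4,v\big).
\]
Since $T'_h$ preserves $J$, the operator $T_h$ preserves $K_\sigma$. Therefore $T_h\kappa(x)=\kappa(x\triangleleft h)$, and (Q1) holds for $h\in H_\pm$. The elements $h$ satisfying (Q1) form a subalgebra, which must be $H$.
\end{proof}

\begin{ex}
Let $H$ be the Drinfeld double of two nondegenerately paired Hopf algebras $H_\pm$ of any dimension. Then $J=0$ and $K_\sigma=H_+\ot H_-$, so $B(vu)=\eps(v)S^{-1}(u)$.
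\end{ex}

\begin{ex}
Let $\g$ be complex semisimple and let $q>1$ be real. Take $H=U_q(\g)$ with group-like elements $e^\mu$, where $\mu$ runs over the rational span of the roots, and let $E$ be their span. The two Borel parts $H_\pm$ carry Drinfeld's nondegenerate pairing $\sigma$. It satisfies (F1) and is symmetric on $E$; see \cite[Chapter 3]{J}.

Let $N_\pm=\{n\in H_\pm:\pi(n_1)\ot n_2=1\ot n\}$, where $\pi:H_\pm\to E$ is the Hopf projection. By the triangular decomposition, $J$ is spanned by the elements $ue^\nu\ot v-u\ot e^\nu v$. So $a\ot c\in K_\sigma$ if and only if $\sigma(e^\nu,a_1)a_2\ot c=a\ot\sigma(c_1,e^\nu)c_2$ for all $\nu$. This gives
\[
K_\sigma=\bigoplus_\mu N_+e^\mu\ot e^\mu N_-.
\]
Hence (F2) holds, and $B(n_+e^{2\mu}n_-)=\eps(n_+)S^{-1}(e^\mu n_-)$. Up to conventions, $\beta_\sigma$ is the Rosso form.

Take a generator $x\in N_-$ with $\Delta x=1\ot x+x\ot e^\alpha$. Then $B_-x=x$, whereas $(B_-\ot B_-)\Delta x=1\ot x+x\ot e^{\alpha/2}$. So $B$ neither preserves nor reverses the coproduct.
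\end{ex}

We turn to the converse. The axioms easily produce a skew pairing. The main point is to recover $B$ and $\beta$ from it.

\begin{thm}\label{converse}
Every quadratic Rota-Baxter Hopf algebra $(H,B,\beta)$ arises as in Theorem \ref{forward} from a unique factorizable structure. This structure is given by
\begin{equation}\label{sigma}
H_\pm=B_\pm(H),\qquad\sigma(B_-x,B_+y)=\beta(y,B_-x)=\beta(x,B_+y).
\end{equation}
\end{thm}

\begin{proof}
Uniqueness follows from \eqref{restr}. By \eqref{adj}, formula \eqref{sigma} defines a bilinear map, which is nondegenerate because $\beta$ is. It is a skew pairing by (Q3), since $B_+$ is multiplicative and $B_-$ is anti-multiplicative for $\star$. Let $K$ be the graph of $B$ and $E=H_+\cap H_-$. By Proposition \ref{fact}(i), $K\subset H_+\ot H_-$.

\emph{Step 1: $K=K_\sigma$.} For $e\in E$ and $x\in H$,
\[
\langle\kappa(x),e\ot1\rangle=\sigma(e,B_+x)=\beta(x,e)=\sigma(B_-x,e)=\langle\kappa(x),1\ot e\rangle.
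\]
Let $k\in K$. Using \eqref{P2} and $\Delta k\in K\ot H^e$, we get
\[
\langle k,ue\ot v-u\ot ev\rangle=\langle k_1,e\ot1-1\ot e\rangle\langle k_2,u\ot v\rangle=0.
\]
The elements $ue\ot v-u\ot ev$ span $J$ by Proposition \ref{fact}(ii). Thus $K\subset K_\sigma$, and (F2) follows from \eqref{kappa}. Step 1 of the proof of Theorem \ref{forward} now applies. It shows that $m$ is injective on $K_\sigma$, so $K=K_\sigma$. It also shows that $\beta_\sigma$ satisfies (Q2), (Q3) and \eqref{restr}.

\emph{Step 2: $\beta=\beta_\sigma$.} By \eqref{restr} and \eqref{sigma}, the two forms agree when the second argument lies in $H_+$ or $H_-$. By (Q2), they agree when the first argument does. By (Q3), the elements $x$ with $\beta(x,\cdot)=\beta_\sigma(x,\cdot)$ form a subalgebra of $(H,\star)$. This subalgebra is $H$ by Proposition \ref{fact}(iii).

\emph{Step 3: condition} (F1). Let $u\in H_-$, $w,z\in H$ and $v=B_+z$. We compute $\beta(wz,u)$ in two ways. First write $\kappa(z)=a\ot c$. Then $(a_1\ot c)\ot a_2\in K\ot H_+$ and $wz=(a_1\ot c)\cdot(w\triangleleft a_2)$. By (Q3), \eqref{restr} and (Q1),
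\[
\beta(wz,u)=\sigma(u_1,v_1)\,\beta\big(w,v_2u_2S(v_3)\big).
\]
Next write $\kappa(w)=a\ot c$. Then $(a\ot c_1)\ot c_2\in K\ot H_-$ and $wz=(a\ot c_1)\cdot(z\triangleleft S^{-1}c_2)$. The same three identities, followed by Step 2, give
\begin{align*}
\beta(wz,u)&=\sigma(u_1,a)\,\sigma\big(S^{-1}(c_2)u_2c_1,v\big)\\
&=\sigma(u_2,v_2)\,\sigma(u_1,a)\,\sigma\big(c,v_1S(v_3)\big)
=\sigma(u_2,v_2)\,\beta\big(w,u_1v_1S(v_3)\big).
\end{align*}
As $\beta$ is nondegenerate and $B_+(H)=H_+$, we conclude that
\[
\sigma(u_1,v_1)\,v_2u_2S(v_3)=\sigma(u_2,v_2)\,u_1v_1S(v_3),\qquad u\in H_-,\ v\in H_+.
\]
Applying this to the first leg of $\Delta v$ and multiplying on the right by the second leg gives (F1).
\end{proof}

Combining the two theorems with Proposition \ref{dict} and Remark \ref{auto}, we obtain the quantum form of \eqref{LS}.

\begin{cor}\label{finite}
Let $H$ be a finite-dimensional Hopf algebra over any field. Factorizable $R$-matrices on $H$ correspond bijectively to quadratic Rota-Baxter structures $(B,\beta)$ on $H$, by
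\[
B=R_-\circ I^{-1},\qquad\beta(x,y)=I^{-1}(x)(y),\qquad\text{where }R_-(g)=(S^{-1}\ot g)R.
\]
\end{cor}

\section{Quantization of quadratic Rota-Baxter Lie algebras}\label{s4}

In this section we prove the correspondence over $\mathbb F[[\hbar]]$, with $\operatorname{char}\mathbb F=0$, and compute its classical limit.

Let $H$ be a quantized enveloping algebra of a finite-dimensional Lie bialgebra $(\g,\delta)$. Thus $H$ is topologically free, $H/\hbar H=U(\g)$, and $\hbar^{-1}(\Delta-\Delta^{\mathrm{op}})$ induces $\delta$. Tensor products are completed and subalgebras are closed. Definition \ref{defRB} and Theorem \ref{graph} carry over with the same proof. Every graph is a direct summand, since $H^e=K\oplus\ker m$.

\subsection{The correspondence for quantized enveloping algebras}

An $R$-matrix on $H$ is {\bf factorizable} if $R=1+\hbar r+O(\hbar^2)$, where $r\in\g\ot\g$ and $r+r_{21}$ is nondegenerate. The form $\beta$ would now have poles in $\hbar$, so we use its inverse tensor $Q=Q^1\ot Q^2$. Primes denote further copies of a tensor.

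\begin{defi}
A {\bf quadratic Rota-Baxter structure} on $H$ consists of a Rota-Baxter operator $B$ and an element $Q=1+\hbar t+O(\hbar^2)$ of $H\ot H$, with $t\in\g\ot\g$ nondegenerate, such that
\begin{itemize}
\item[(T1)] $Q\Delta(h)=\Delta(h)Q$ for all $h\in H$;
\item[(T2)] $(S\ot S)Q=Q_{21}$;
\item[(T3)] $(\id\ot\Delta)Q=Q^1\star Q'^1\ot Q^2\ot Q'^2$ and $(\id\ot\eps)Q=1$;
\item[(T4)] $(B\ot\id)Q=(\id\ot\widetilde B)Q$.
\end{itemize}
\end{defi}

For a finite-dimensional Hopf algebra these are conditions (Q1)--(Q4), rewritten for the tensor defined by $Q^1\beta(x,Q^2)=x$. Given (T2), condition (T4) is equivalent to
\begin{equation}\label{Tadj}
(B_+\ot\id)Q=\big((B_-\ot\id)Q\big)_{21}.
\end{equation}

We need Drinfeld's quantum duality principle \cite{D}, \cite[Theorem 1.6]{Ga}. Let $H^*$ be the $\mathbb F[[\hbar]]$-linear dual of $H$, and let $\mathfrak m=\{g\in H^*:g(1)\equiv0\bmod\hbar\}$. Then the $\hbar$-adic completion $H^{*\vee}$ of $\sum_n\hbar^{-n}\mathfrak m^n$ is a quantized enveloping algebra of $\g^*$. If $g(1)=0$, then $\hbar^{-1}g$ reduces to the restriction to $\g$ of $g\bmod\hbar$.

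\begin{thm}\label{que}
The assignment $(B,Q)\mapsto R=(B_-\ot\id)Q$ is a bijection from quadratic Rota-Baxter structures on $H$ to factorizable $R$-matrices on $H$. Under it, $Q=R_{21}R$.
\end{thm}

\begin{proof}
For $R$ satisfying \eqref{hex}, put $M_R=(R^2\ot R'^1)\ot R^1R'^2\in H^e\ot H$. Writing $M_R=k\ot z$, we get from \eqref{hex}
\begin{align}
(\id\ot\Delta)M_R&=kk'\ot z\ot z',\label{M1}\\
(\Delta\ot\id)M_R&=k\ot(R^2\ot R'^1)\ot R^1zR'^2.\label{M2}
\end{align}
Applying $m$, $p_+$ and $p_-$ to the first leg of $M_R$ gives $R_{21}R$, $R_{21}$ and $R$, respectively.

\emph{Step 1: from $R$ to $(B,Q)$.} Let $R$ be factorizable and put $t=r+r_{21}$. By \eqref{M1}, $\iota(g)=(\id\ot g)M_R$ defines an algebra map $H^*\to H^e$. It sends $\mathfrak m$ into $\hbar H^e$, so it extends to $H^{*\vee}$. Modulo $\hbar$, it sends $\xi\in\g^*$ to
\[
\big((\xi\ot\id)r\big)\ot1+1\ot\big((\id\ot\xi)r\big).
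\]
Hence $m\iota$ reduces to a filtered map $U(\g^*)\to U(\g)$. Its associated graded map is the isomorphism of symmetric algebras induced by $t$, so $m\iota$ is bijective.

Thus $K=\iota(H^{*\vee})$ is a subalgebra with $H^e=K\oplus\ker m$, and $M_R\in K\ot H$. The elements $k\in K$ with $\Delta k\in K\ot H^e$ form a closed subalgebra that is stable under division by $\hbar$. It contains $\iota(H^*)$ by \eqref{M2}, so it equals $K$. Therefore $K$ is the graph of a Rota-Baxter operator $B$.

For $Q=R_{21}R$ we have $(\kappa\ot\id)Q=M_R$. This gives $(B_-\ot\id)Q=R$ and \eqref{Tadj}, and together with \eqref{M1} it gives (T3). Conditions (T1) and (T2) follow from \eqref{qc} and $(S\ot S)R=R$.

\emph{Step 2: from $(B,Q)$ to $Q=R_{21}R$.} Given $(B,Q)$, put $M=(\kappa\ot\id)Q=a\ot c\ot z$ and $R=(p_-\ot\id)M$. By \eqref{Tadj}, $(p_+\ot\id)M=R_{21}$. By (T3), $M$ satisfies \eqref{M1} and $(\id\ot\eps)M=1$. Applying $p_+$ and $p_-$ to these identities gives \eqref{hex}. Also $R\equiv1\bmod\hbar$, and then \eqref{hex} forces its first order term to lie in $\g\ot\g$.

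Condition (T3) reads $(\id\ot\Delta)Q=aQ^1c\ot z\ot Q^2$. Apply $S$ to all three legs, reverse their order and use (T2). The result is
\[
(\Delta\ot\id)Q=Q^1\ot S(z)\ot S(c)Q^2S(a).
\]
Applying $B$ to the first leg, we find that $M$ solves the linear equation
\begin{equation}\label{fix}
\Gamma(a\ot c)\ot z=S^{-1}(R^1)\ot S(z)\ot S(c)R^2S(a).
\end{equation}
So does $M_R$. Indeed, by \eqref{M2} and $(S\ot S)R=R$, both sides are then equal to
\[
S^{-1}(R''^1)\ot R^2R'^1\ot R^1R''^2R'^2.
\]

Suppose that $M-M_R=\hbar^nN$ with $N\not\equiv0\bmod\hbar$. Then $N$ solves \eqref{fix} and $(p_+\ot\id)N=0$. Modulo $\hbar$, the right side of \eqref{fix} lies in $1\ot U(\g)\ot U(\g)$. Since $\Gamma^{-1}(1\ot y)=y\ot1$, the reduction of $N$ lies in $U(\g)\ot1\ot U(\g)$. But $p_+\ot\id$ is injective on this space, a contradiction. Hence $M=M_R$ and $Q=R_{21}R$.

\emph{Step 3: equation \eqref{qc}.} By \eqref{hex}, $(\id\ot\Delta)Q=R_{21}Q_{13}R_{12}$. By \eqref{hex} and (T1), $Q_{13}$ commutes with $R_{12}R_{32}$, and $Q_{12}$ commutes with $R_{32}R_{31}$. Therefore
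\[
(\id\ot\Delta)(Q)\,R_{32}=Q_{12}R_{32}Q_{13}=R_{32}R_{31}Q_{12}R_{13}=R_{32}\,(\id\ot\Delta^{\mathrm{op}})(Q).
\]
So \eqref{qc} holds for $h=\hbar^{-1}(g\ot\id)(Q-1)$ and all $g\in H^*$. The reductions of these elements span $\g$, so they generate $H$ topologically. Thus $R$ is a factorizable $R$-matrix.

Finally, $M_R=M$ shows that the graph of $B$ contains $\iota(H^*)$. Being a subalgebra and a direct summand, it contains $\iota(H^{*\vee})$, and so equals it. The two constructions are therefore mutually inverse.
\end{proof}

\subsection{The classical limit}

A Rota-Baxter Lie bialgebra of weight $1$ \cite[Section 4]{LS} is a Lie bialgebra with a linear map $B$ such that $B$ and $-\id-B^*$ are Rota-Baxter operators of weight $1$ on $\g$ and $\g^*$. Equivalently, $B$ and $B^*$ are such operators. With $P=B+\id$, the two conditions read
\begin{equation}\label{RBLB}
P[Bx,By]=B[Px,Py],\qquad(B\ot B)\delta P=(P\ot P)\delta B.
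\end{equation}

\begin{thm}\label{limit}
\begin{itemize}
\item[\rm(i)] A Rota-Baxter operator $B$ on $H$ induces a map $B_0:\g\to\g$, and $(\g,\g^*,B_0)$ is a Rota-Baxter Lie bialgebra of weight $1$.
\item[\rm(ii)] If $(B,Q)$ corresponds to $R=1+\hbar r+O(\hbar^2)$, then $(B_0,t^{-1})$ corresponds to $r$ under \eqref{LS}.
\item[\rm(iii)] Every finite-dimensional quadratic Rota-Baxter Lie algebra of weight $1$ is the classical limit of a quadratic Rota-Baxter structure on a quantized enveloping algebra.
\end{itemize}
\end{thm}

\begin{proof}
(i) By Remark \ref{cocomm}, the reduction of $B$ is a unital coalgebra map, so it preserves $\g$. Put $P=B_0+\id$. For $x,y\in\g$ we have, modulo $\hbar$,
\[
\kappa(x)\equiv Px\ot1-1\ot B_0x,\qquad\phi(x\ot1+1\ot y)\equiv-B_0x-Py.
\]
By Theorem \ref{graph}, $\phi([k,k'])=0$ and $(\phi\ot\phi)\hbar^{-1}(\Delta-\Delta^{\mathrm{op}})k=0$ for $k,k'\in K$. Take $k,k'$ lifting $\kappa(x),\kappa(y)$ and reduce modulo $\hbar$. This gives the two identities \eqref{RBLB}.

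(ii) At first order, the identities $Q=R_{21}R$ and $R=(SB\ot\id)Q$ give $t=r+r_{21}$ and $r=-(B_0\ot\id)t$. The latter says that $r_-=B_0\circ I$.

(iii) By \cite{LS}, the given structure comes from a factorizable $r$. By Etingof and Kazhdan \cite[Section 6]{EK}, every quasitriangular Lie bialgebra has a quantization with an $R$-matrix $1+\hbar r+O(\hbar^2)$. Now apply Theorem \ref{que} and (ii).
\end{proof}

\section{Rota-Baxter Poisson Lie groups}\label{s5}

In this section we give the group version of Theorem \ref{limit}(i). A Rota-Baxter operator on a Lie group $G$ is a smooth map $\mathfrak B$ with $\mathfrak B(g)\mathfrak B(h)=\mathfrak B(g\Ad_{\mathfrak B(g)}h)$ \cite{GLS}. Its graph $\{(g\mathfrak B(g),\mathfrak B(g)):g\in G\}$ is a closed subgroup of $G\times G$ \cite[Section 5]{LS}. The coideal condition in Theorem \ref{graph} suggests the following definition.

\begin{defi}
A {\bf Rota-Baxter Poisson Lie group} is a Poisson Lie group $(G,\pi)$ with a Rota-Baxter operator whose graph is coisotropic in $(G,\pi)\times(G,-\pi)$.
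\end{defi}

\begin{pro}
Let $\mathfrak B$ be a Rota-Baxter operator on a connected Poisson Lie group $(G,\pi)$, with differential $B$ at the identity. Then $(G,\pi,\mathfrak B)$ is a Rota-Baxter Poisson Lie group if and only if $(\g,\g^*,B)$ is a Rota-Baxter Lie bialgebra of weight $1$.
\end{pro}

\begin{proof}
The first identity in \eqref{RBLB} holds by \cite{GLS}. A closed connected subgroup of a Poisson Lie group is coisotropic exactly when the annihilator of its Lie algebra is a subalgebra of the dual; see \cite{CG}. The graph has Lie algebra $\{(Px,Bx)\}$, whose annihilator is $\{(B^*\xi,-P^*\xi)\}$. The second copy of $\g^*$ carries the opposite bracket. So the annihilator is a subalgebra if and only if $P^*[B^*\xi,B^*\eta]=B^*[P^*\xi,P^*\eta]$ for all $\xi,\eta$. This is the transpose of the second identity in \eqref{RBLB}.
\end{proof}

Factorizable Lie bialgebras are Rota-Baxter Lie bialgebras \cite[Section 4]{LS}. Hence the factorizable Poisson Lie groups of \cite[Section 5]{LS} are Rota-Baxter Poisson Lie groups.

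\end{document}
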